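\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[a4paper, total={6in, 9.1in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Lipschitz stability from one measurement]{Lipschitz stability for polygonal inclusions in Calder\'on's problem from one partial boundary measurement}
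\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of a polygonal inclusion and its conductivity from one boundary current and the resulting voltage on an arbitrary arc. Liu and Tsou proved a double logarithmic estimate for convex polygons and admissible currents. We prove a Lipschitz estimate, which is optimal, and we remove convexity. The estimate holds locally for every nonzero current, and globally for every current outside an explicit exceptional class. On an analytic boundary it holds globally for all piecewise smooth currents that are not analytic, and we show that it can fail for an analytic current. We also give explicit currents that determine all piecewise constant conductivities on interior polyhedral partitions, in any dimension.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the stable recovery of a conductive inclusion from one experiment at the boundary of a body. The question is a special case of the problem of Calder\'on \cite{Cal}, on which electrical impedance tomography is based.

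Let $\Om\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain with connected boundary, and let $\gamma\in L^\infty(\Om)$ have a positive lower bound. A current $g\in H^{-1/2}(\p\Om)$ of mean zero produces the potential $u\in H^1(\Om)$ that solves
\begin{equation}\label{eq:pde}
\dv(\gamma\nabla u)=0\ \text{ in }\Om,\qquad \gamma\p_\nu u=g\ \text{ on }\p\Om,\qquad \int_{\p\Om}u\,ds=0 .
\end{equation}
We fix $g$ and observe $u$ on a nonempty open set $\Gamma_0\subset\p\Om$. The support of $g$ may lie in $\Gamma_0$, but it need not. If $u,u'$ are the potentials of $\gamma,\gamma'$, the discrepancy between the two observations is
\begin{equation}\label{eq:err}
\eps(\gamma,\gamma')=\min_{c\in\R}\|u-u'-c\|_{L^2(\Gamma_0)}\le\|u-u'\|_{H^{1/2}(\Gamma_0)} .
\end{equation}
Our main interest is in conductivities $\gamma=1+(k-1)\chi_D$, where the polygon $D\Subset\Om\subset\R^2$ and the constant $k$ are both unknown.

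When all currents may be applied, uniqueness is known in great generality \cite{SU,AP}, and the general stability estimate is logarithmic \cite{Ale}. For polygonal inclusions it becomes Lipschitz; see Beretta and Francini \cite{BF} and, for unknown $k$, Dai \cite{Dai}.

Much less is known for one or two currents. Friedman and Isakov \cite{FI} showed that one measurement determines a convex polyhedron whose diameter is less than its distance to $\p\Om$. Barcel\'o, Fabes and Seo \cite{BFS} removed this restriction for a specially constructed current. Local results are found in \cite{BFI,AIP}. Seo \cite{Seo} determined general polygons from two suitable currents, and Hanke \cite{Han} proved Lipschitz stability from these two currents when $k$ is known. For a single current, Liu and Tsou \cite{LT} proved that the Hausdorff distance between two convex polygons is at most $C(\ln|\ln\eps|)^{-\beta}$, where $\eps$ bounds the right side of \eqref{eq:err}, provided that the current is admissible at all vertices. Tsou \cite{Tso} obtained the same modulus for convex polyhedra in $\R^3$.

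Two recent papers treat generic currents. Harrach \cite{Har} proved that a generic or random current determines all piecewise polynomial conductivities on polyhedral subdivisions. Alberti, Sanna and Santacesaria \cite{ASS} proved almost sure Lipschitz stability from one random current, on finite-dimensional manifolds of $W^{2,\infty}$ conductivities with $n\ge3$. These results do not say whether a given current has the property in question.

We prove that one measurement determines a simple polygon, convex or not, and its conductivity with Lipschitz stability. Locally this is true for \emph{every} nonzero current. Globally it is true unless the current has a convergent expansion in real powers at every boundary point. Constant currents through two electrodes on a $C^1$ boundary are therefore covered, and so are all nonzero piecewise smooth currents supported in a proper arc of an analytic boundary. We also obtain the Lipschitz estimate in the setting of \cite{LT}. The statement with no hypothesis on the current is false: two different squares in a disk can give the same Cauchy data.

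The proof has two parts. First, if two different conductivities give the same measurement, then repeated reflection continues the potential analytically along almost every path, in particular through $\p\Om$. Second, the linearized problem is injective, by a comparison of corner expansions and the argument principle. Several tools come from earlier work. Reflection across the sides of the inclusion was used in \cite{FI}, and reflection along paths is familiar from scattering by impenetrable polygons \cite{CY,AR}. Corner expansions go back to Kellogg \cite{Kel} and were applied to this problem in \cite{BFI,LT,Han}. Index arguments appear in \cite{BFI,AIP}. The passage from uniqueness and linearized uniqueness to a Lipschitz estimate follows \cite{BV,Han}.

Section 2 states the main theorem. Section 3 contains the continuation argument and Section 4 the linearized problem; they are combined in Section 5. Section 6 treats polyhedral partitions and gives the counterexample.

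\section{The main stability theorem}

Here $n=2$, and we identify $\R^2$ with $\C$. A simple polygon is the interior of a polygonal Jordan curve. We write $I=(D,k)$ for the inclusion with conductivity $1+(k-1)\chi_D$.

\begin{definition}\label{def:class}
Given positive constants $k_m,k_M,k_0,a_0,l,\delta_0$, the class $\mathcal D$ consists of all $(D,k)$, with $D\Subset\Om$ a simple polygon, such that:
\begin{enumerate}
\item $k_m\le k\le k_M$ and $|k-1|\ge k_0$;
\item every interior angle $\alpha$ of $D$ satisfies $a_0\le|\pi-\alpha|\le\pi-a_0$;
\item every edge has length at least $l$, and nonadjacent edges are at least $l$ apart;
\item $\dist(D,\p\Om)\ge\delta_0$.
\end{enumerate}
\end{definition}

These constants, together with $\Om$, $\Gamma_0$ and $g$, are the a-priori parameters. The number of vertices is not prescribed. With $d_{\mathcal H}$ the Hausdorff distance, we put
\[
d(I,I')=d_{\mathcal H}(D,D')+|k-k'| .
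\]
As in \cite{LT}, the current $g$ is \emph{admissible} for $I$ if, at every vertex $z$ of $D$, the mean of $|\nabla u|$ over $B_r(z)$ has a positive, possibly infinite, limit as $r\to0$. We next describe the exceptional currents.

\begin{definition}\label{def:pui}
A \emph{Puiseux series} centered at $y\in\C$ is a series
\[
F(z)=\sum_{j\ge0}c_j(z-y)^{\la_j},\qquad c_j\in\C,\quad 0=\la_0<\la_1<\cdots\to\infty,
\]
with $\sum|c_j|r^{\la_j}<\infty$ for some $r>0$. The exponents may be irrational, and any branch of $\arg(z-y)$ may be used. We call $g$ a \emph{Puiseux current} if every $y\in\p\Om$ has a neighborhood in which $g=\p_\nu\re F$ for a Puiseux series $F$ centered at $y$.

In any dimension, $y\in\p\Om$ is a \emph{regular point} of $g$ if $g=\p_\nu v$ near $y$, with $v$ harmonic in a full neighborhood of $y$. The other boundary points form a closed set $S(g)$.
\end{definition}

\begin{theorem}\label{thm:main}
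Let $g\ne0$, and consider the estimate
\begin{equation}\label{eq:main}
d_{\mathcal H}(D,D')+|k-k'|\le C\,\eps(I,I').
\end{equation}
\begin{enumerate}
\item[(a)] There are $C,\delta>0$ such that \eqref{eq:main} holds for all $I,I'\in\mathcal D$ with $d(I,I')\le\delta$.
\item[(b)] If $g$ is not a Puiseux current, there is $C$ such that \eqref{eq:main} holds for all $I,I'\in\mathcal D$.
\item[(c)] Let $\mathcal K\subset\mathcal D$ be a closed class of convex inclusions for which $g$ is admissible. There is $C$ such that \eqref{eq:main} holds for all $I,I'\in\mathcal K$.
\end{enumerate}
The constants depend only on the a-priori parameters and, in {\rm(c)}, on $\mathcal K$.
\end{theorem}

The hypothesis in (b) does not involve the inclusions, and it is easy to check.

\begin{proposition}\label{prop:currents}
In each of the following cases $g$ is not a Puiseux current.
\begin{enumerate}
\item[(i)] The set $S(g)$ is infinite.
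\item[(ii)] Near some point $y$ the boundary is $C^1$ and $g$ is bounded, but $g$ has no representative that is continuous at $y$.
\item[(iii)] Near some point $y$ the boundary is analytic and $g$ is $C^\infty$ up to $y$ from each side, but $g$ is not analytic at $y$.
\end{enumerate}
\end{proposition}

\begin{remark}
Part (c) upgrades the main theorem of \cite{LT} to a Lipschitz estimate. The polygons considered there satisfy Definition \ref{def:class} for suitable constants. The constant in \cite[Section 5]{LT} uses a lower bound on the leading singular coefficient at each vertex. This coefficient depends continuously on $I$, so such a bound defines a closed class $\mathcal K$. A lower bound on $|k-1|$ is needed for any uniform estimate, since the inclusion becomes invisible as $k\to1$.
\end{remark}

\begin{remark}
The modulus in \eqref{eq:main} is optimal, because translating $D$ or changing $k$ by $t$ changes the measurement by $O(t)$; see Lemma \ref{lem:edge}. Theorem \ref{thm:counter} shows that the hypotheses on $g$ in (b) and (c) cannot be dropped. Still, by (a) and compactness, for every $g\neq0$ only finitely many members of $\mathcal D$ share a measurement.
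\end{remark}

\begin{remark}
Our constants come from compactness and are not explicit. Also, the counterexample has $k\ne k'$. We do not know whether every nonzero current determines a simple polygon when $k$ is prescribed. If it does, then (a) makes that determination Lipschitz stable.
\end{remark}

\section{Propagation of analyticity from the inclusion to the boundary}\label{sec:prop}

In this section $n\ge2$. The \emph{cells} of a finite family of hyperplanes are the components of the complement of their union. A conductivity is \emph{polyhedral} if it equals $1$ near $\p\Om$ and, when extended by $1$ to $\R^n$, is constant on each cell of some such family. We begin with two standard local facts.

\begin{lemma}\label{lem:refl}
Let $B$ be a ball centered on a hyperplane $H$, let $R$ be the reflection in $H$, and let $\gamma$ take the constant values $\gamma^\pm>0$ on the two halves $B^\pm$. If $u\in H^1(B)$ solves $\dv(\gamma\nabla u)=0$, then $u|_{B^\pm}$ extend to harmonic functions $u^\pm$ on $B$, and
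\begin{equation}\label{eq:refl}
u^-=a\,u^++b\,u^+\circ R,\qquad a=\tfrac12(1+\gamma^+/\gamma^-),\quad b=1-a .
\end{equation}
\end{lemma}

\begin{proof}
The odd function $u_o=u-u\circ R$ is harmonic in $B$ by Schwarz reflection. The even function $u_e=\gamma u+(\gamma u)\circ R$ is harmonic too, as one sees by testing the equation with even functions. Put $u^\pm=(u_e+\gamma^\mp u_o)/(\gamma^++\gamma^-)$. These functions equal $u$ on $B^\pm$ and satisfy \eqref{eq:refl}.
\end{proof}

A set of codimension two does not disconnect a domain. Hence Lemma \ref{lem:refl} gives unique continuation for polyhedral conductivities. In particular, if $g\ne0$, then $u$ is not constant on any open set.

\begin{lemma}\label{lem:corner}
Let $n=2$. Suppose that a disk centered at $y$ is divided into finitely many sectors, and that $\gamma$ is a positive constant on each. Near $y$, every $H^1$ solution of $\dv(\gamma\nabla u)=0$ is, in each sector, the real part of a Puiseux series centered at $y$.
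\end{lemma}

\begin{proof}
Let $\phi_j$ be the eigenfunctions of $-(\gamma\phi')'=\la_j^2\gamma\phi$ on the circle, orthonormal in $L^2(\gamma\,d\theta)$. By the min-max principle, $\la_j$ grows linearly in $j$. Separating variables and discarding the solutions of infinite energy, we get $u=\sum a_j(r/r_0)^{\la_j}\phi_j(\theta)$ with $\sum a_j^2<\infty$. On each sector $\phi_j=\re(c_je^{i\la_j\theta})$, and the normalization bounds $c_j$ uniformly. So the series converges absolutely for $r<r_0$.
\end{proof}

The goal of this section is the following result.

\begin{proposition}\label{prop:cont}
Let $\gamma\ne\gamma'$ be polyhedral conductivities with $\eps(\gamma,\gamma')=0$. Then $S(g)$ lies in a countable union of affine subspaces of codimension two. If $n=2$, then $g$ is a Puiseux current.
\end{proposition}

Let $\mathcal H$ be a finite family of hyperplanes that serves for both conductivities. Let $K\Subset\Om$ be the closure of the union of the cells on which $\gamma\neq\gamma'$. Let $G$ be the unbounded component of $\R^n\setminus K$, and put $E=\R^n\setminus G$. Each cell lies in $E$ or in $G$. Since $\p\Om$ is connected, $E$ is a compact subset of $\Om$ and $G\cap\Om$ is connected. After adding a constant to $u'$, the Cauchy data of $u$ and $u'$ agree on $\Gamma_0$. Unique continuation gives
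\begin{equation}\label{eq:G}
u=u'\quad\text{in }G\cap\Om .
\end{equation}

Let $\mathcal R$ be the countable group generated by the reflections in the hyperplanes of $\mathcal H$. Let $Z_0$ be the union of the intersections of two distinct members of $\mathcal H$, and put $Z=\bigcup_{\sigma\in\mathcal R}\sigma Z_0$. This is a countable union of affine subspaces of codimension two. A point is \emph{generic} if it lies on no hyperplane $\sigma H$ with $\sigma\in\mathcal R$, $H\in\mathcal H$. A polygonal path $\omega:[0,1]\to\R^n$ is \emph{regular} if its vertices other than $\omega(1)$ are generic and $\omega(t)\notin Z$ for $t<1$. Each segment of a regular path meets each $\sigma H$ at most once.

A harmonic germ at $\omega(0)$ is \emph{tame along} $\omega$ if it continues analytically along $\omega|_{[0,1)}$ and the following two conditions hold.
\begin{enumerate}
\item[(T1)] If $\omega(1)\notin Z$, it continues up to and including $\omega(1)$.
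\item[(T2)] If $n=2$, its continuation near the end of the path is the real part of a Puiseux series centered at $\omega(1)$.
\end{enumerate}
The germs that are tame along $\omega$ form a vector space. For $\sigma\in\mathcal R$, the germ $\varphi\circ\sigma$ is tame along $\omega$ exactly when $\varphi$ is tame along $\sigma\omega$.

\begin{lemma}\label{lem:tame}
For every cell $C\subset E$, the functions $u|_C$ and $u'|_C$ are tame along every regular path that starts in $C$.
\end{lemma}

\begin{proof}
Suppose that this fails for a regular path $\omega$. Consider quadruples $(C,\varphi,\sigma,s)$, where $C\subset E$ is a cell, $\varphi\in\{u|_C,u'|_C\}$, $\sigma\in\mathcal R$ and $0\le s<1$. Call the quadruple \emph{bad} if, for $t$ slightly larger than $s$, the point $\sigma\omega(t)$ lies in $C$ and $\varphi$ is not tame along $\sigma\omega|_{[t,1]}$. By assumption there is a bad quadruple with $s=0$. We show that each bad quadruple produces a later one.

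If $\sigma\omega$ stayed in $C$ on $(s,1)$, then $\varphi$ would be tame. Indeed, $\varphi$ extends harmonically across $\p C\setminus Z_0$ by Lemma \ref{lem:refl}, and Lemma \ref{lem:corner} applies at the points of $Z_0$ when $n=2$. So there is a first time $s'\in(s,1)$ with $x=\sigma\omega(s')\in\p C$. As $x\notin Z_0$, it lies on exactly one $H\in\mathcal H$. The path crosses $H$ transversally at $x$ and enters a cell $C^+$. Let $R$ be the reflection in $H$, and apply Lemma \ref{lem:refl} at $x$, with $C$ on the minus side.

Suppose that $C^+\subset E$. By \eqref{eq:refl} with the two sides exchanged, $u^-$ is a linear combination of $u^+$ and $u^-\circ R$. The same holds for $u'$.

Suppose that $C^+\subset G$. Then $C\subset K$, since otherwise a ball about $x$ would lie in $G$. Hence $\gamma^-\ne\gamma'^-$, while $\gamma^+=\gamma'^+$ and $u^+=u'^+$ by \eqref{eq:G}. Thus
\[
u^-=a\,u^++b\,u^+\circ R,\qquad u'^-=a'u^++b'u^+\circ R,\qquad ab'-a'b=b'-b\ne0 .
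\]
So $u^-$ and $u'^-$ span the same space as $u^+$ and $u^+\circ R$, and this space is invariant under composition with $R$. It follows that $u^-$ and $u'^-$ are linear combinations of $u^-\circ R$ and $u'^-\circ R$.

In both cases, one term of the combination that represents $\varphi$ is not tame along the rest of $\sigma\omega$. This gives a bad quadruple of the form $(C^+,\tilde\varphi,\sigma,s')$, with $C^+\subset E$, or of the form $(C,\tilde\varphi,R\sigma,s')$.

Iterating, we obtain times $s_1<s_2<\cdots$ with a limit $s_*\le1$, elements $\sigma_i\in\mathcal R$ and hyperplanes $H_i\in\mathcal H$ with reflections $R_i$, such that
\[
x_i:=\sigma_i\omega(s_{i+1})\in H_i,\qquad \sigma_{i+1}\in\{\sigma_i,R_i\sigma_i\}.
\]
The curve that equals $\sigma_i\omega$ on $[s_i,s_{i+1}]$ is continuous and has finite length. Hence $x_i$ converges to a point $x_*$. Since $\mathcal H$ is finite, $x_*\in H_i$ for all large $i$. Then $R_i$ fixes $x_*$, so $y=\sigma_i^{-1}x_*$ is independent of $i$ for large $i$. From $|\omega(s_{i+1})-y|=|x_i-x_*|\to0$ we get $y=\omega(s_*)$. So $\sigma_i^{-1}H_i$ contains both $\omega(s_{i+1})$ and $\omega(s_*)$. For large $i$ these are distinct points of one segment of $\omega$, contrary to regularity.
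\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cont}]
Call a harmonic function on a domain \emph{tame} if it is tame along every regular path starting in that domain. For each point $y$, almost every $x$ is generic and satisfies $[x,y)\cap Z=\emptyset$. Hence any two generic points of a domain can be joined inside it by a regular path. Consequently, a harmonic function that is tame on a nonempty subdomain is tame on the whole domain.

Since $\gamma\ne\gamma'$, the set $E$ contains a cell, and $u$ is tame there by Lemma \ref{lem:tame}. By \eqref{eq:refl}, the tameness of $u$ passes across a hyperplane of $\mathcal H$ at every point of $\Om\setminus Z_0$. This set is connected, so $u$ is tame in the part of $\Om$ near $\p\Om$, where it is harmonic.

Let $y\in\p\Om$. Choose a regular segment that ends at $y$ and lies in an interior cone at $y$. The point $y$ has arbitrarily small neighborhoods whose intersections with $\Om$ are simply connected domains. If $y\notin Z$, then (T1) shows that $u$ extends harmonically to such a neighborhood. Thus $S(g)\subset Z$. If $n=2$, then (T2) shows in the same way that $u=\re F$ in $\Om$ near $y$, for a Puiseux series $F$ centered at $y$.
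\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:currents}]
Suppose that $g$ is a Puiseux current, and let $F$ be its series at $y$. All boundary points near $y$, other than $y$ itself, are regular. By compactness $S(g)$ is finite, which excludes (i).

In case (ii), $g=\re(\nu F')$ almost everywhere near $y$. Suppose that the first nonconstant term $c_1(z-y)^\la$ of $F$ has $\la<1$. Since $g$ is bounded, $\re(\nu(y)c_1e^{i(\la-1)\theta})$ must vanish for two values of $\theta$ that differ by $\pi$. This is impossible for $0<\la<1$. Hence $F'$ is continuous up to $y$, and so is $g$.

In case (iii), let $\chi$ be conformal near $0$, with $\chi(0)=y$, and let it map the upper half-plane into $\Om$ and the real axis into $\p\Om$. Write $\chi(t)-y=\chi'(0)\,t\,e^{\eta(t)}$ with $\eta$ holomorphic. Expanding each $e^{\la_j\eta(t)}$ shows that $F\circ\chi$ is a Puiseux series. For small real $t\neq0$ we have $|\chi'|\,g\circ\chi=\im(F\circ\chi)'$. Suppose that $c_1t^\la$ is the first nonzero term of $F\circ\chi$ with a noninteger exponent. Then the right side is a polynomial plus
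\[
\la|t|^{\la-1}\im\big(c_1e^{i(\la-1)\theta}\big)+o(|t|^{\la-1}),\qquad\theta=\arg t\in\{0,\pi\}.
\]
The left side has a Taylor expansion from each side. So both imaginary parts vanish, and $c_1=0$, a contradiction. Hence $F\circ\chi$ is a power series, and $g$ is analytic at $y$.
\end{proof}

\section{A corner identity and the linearized problem}\label{sec:lin}

Let $n=2$ and $g\ne0$. Fix a simple polygon $D\Subset\Om$ and $k>0$, $k\ne1$. We write $u^+$ and $u^-$ for the potential outside and inside $D$, extended across the open edges. For an edge $e$, let $R_e$ be the reflection in its line and put $v_e=u^+\circ R_e$. Near the open edge, \eqref{eq:refl} reads
\begin{equation}\label{eq:edge}
u^-=a\,u^++b\,v_e,\qquad a=\tfrac12(1+1/k),\quad b=\tfrac12(1-1/k).
\end{equation}
We put $\mu=|b|/a\in(0,1)$.

At a vertex with interior angle $\alpha$, put $\beta=\pi-\alpha$, so that $0<|\beta|<\pi$. Choose the coordinate $z=re^{i\theta}$ so that $D$ is locally $\{|\theta|<\alpha/2\}$. Let $e_1$ and $e_2$ be the edges $\theta=\alpha/2$ and $\theta=-\alpha/2$. Their outer normals are $\nu_1=-e^{-i\beta/2}$ and $\nu_2=-e^{i\beta/2}$. By Lemma \ref{lem:corner},
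\[
u^+=u(0)+\re\sum_{\la\in\Lambda}\overline{B_\la}\,r^\la e^{i\la(\theta-\pi)},\qquad \alpha/2<\theta<2\pi-\alpha/2,
\]
where $\Lambda\subset(0,\infty)$ and all $B_\la\ne0$. The reflections in $e_1$ and $e_2$ replace $\theta$ by $\alpha-\theta$ and by $2\pi-\alpha-\theta$. Hence $v_{e_j}=\re V_j$, where
\begin{equation}\label{eq:V}
V_1=u(0)+\sum_{\la\in\Lambda}B_\la e^{i\la\beta}z^\la,\qquad V_2=u(0)+\sum_{\la\in\Lambda}B_\la e^{-i\la\beta}z^\la .
\end{equation}
Both series converge in the whole sector $D$ near the vertex.

\begin{lemma}\label{lem:exp}
Near the vertex, $u^-=u(0)+\re\sum_{\la\in\Lambda}A_\la z^\la$ with all $A_\la\ne0$. Every $\la\in\Lambda$ satisfies
\begin{equation}\label{eq:spec}
|\sin\la\pi|=\mu\,|\sin\la\beta| .
\end{equation}
In particular, $\Lambda$ contains neither $1$ nor any element of $\frac12+\Z$. Moreover, $\Lambda$ has at least two elements.
\end{lemma}

\begin{proof}
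Using \eqref{eq:edge} on each of the two edges, we get
\[
A_\la=a\overline{B_\la}e^{-i\la\pi}+bB_\la e^{i\la\beta}=a\overline{B_\la}e^{i\la\pi}+bB_\la e^{-i\la\beta}.
\]
This gives \eqref{eq:spec}, and $A_\la\ne0$ because $a>|b|$.

The set $\Lambda$ is nonempty because $u$ is not locally constant. Suppose that $\Lambda=\{\la\}$. By analytic continuation along $\p D$, the complex gradients of $u^\pm$ near every open edge are nonzero multiples of branches of $z^{\la-1}$. Let $e$ be the edge that meets $e_1$ at its other endpoint. Its line misses $0$, so $z^*=R_e0\ne0$. Differentiating \eqref{eq:edge} on $e$ gives $Az^{\la-1}=A'(z-z^*)^{\la-1}$ on an open set, with $A'\ne0$. This is impossible because $\la\ne1$.
\end{proof}

We now perturb the inclusion. Let $z_1,\dots,z_N$ be the vertices of $D$. For small $h=(h_1,\dots,h_N)\in\C^N$, let $D_h$ be the polygon with vertices $z_j+h_j$. Let $\mathcal M(h,\tilde k)\in L^2(\Gamma_0)/\R$ be the measurement produced by $(D_h,\tilde k)$.

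Choose Lipschitz functions $\varphi_j$, compactly supported in $\Om$ and affine on each edge, with $\varphi_j(z_i)=\delta_{ij}$. Put $h(x)=\sum h_j\varphi_j(x)$ and $\Phi_h(x)=x+h(x)$. For small $h$, the map $\Phi_h$ is a bi-Lipschitz homeomorphism of $\Om$ that takes $D$ to $D_h$. In particular,
\begin{equation}\label{eq:haus}
d_{\mathcal H}(D_h,D_{h'})\le C|h-h'| .
\end{equation}
For an edge $e$, let $\ell_e$ be the infinitesimal rigid motion of the plane that equals $(h\cdot\nu)\nu$ on $e$. In complex notation, $\ell_e(z)=\ell_e(0)+is_ez$ with $s_e\in\R$. We have $s_e=0$ exactly when $h\cdot\nu$ is constant on $e$.

Shape derivatives for polygons are studied in \cite{BF,Han2}. We derive the form that we need directly.

\begin{lemma}\label{lem:edge}
The map $\mathcal M$ is real analytic near $(0,k)$. Suppose that $(h,\kappa)$ is in the kernel of its derivative at $(0,k)$. Then there are a harmonic function $\psi$ in $D$ and a real number $c$ such that
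\begin{equation}\label{eq:lin}
\ell_e\cdot\nabla v_e+c\,v_e=\psi\quad\text{in $D$, near every open edge $e$.}
\end{equation}
Moreover, $h=0$ implies $\kappa=0$.
\end{lemma}

\begin{proof}
The potential of $(D_h,\tilde k)$, composed with $\Phi_h$, solves a Neumann problem with the datum $g$ and the coefficient
\[
(1+(\tilde k-1)\chi_D)\,(\det\Phi_h')\,(\Phi_h')^{-1}(\Phi_h')^{-T}.
\]
This coefficient is analytic in $(h,\tilde k)$ with values in $L^\infty$. Hence the composed potential is analytic with values in $H^1(\Om)$. As $\Phi_h$ is the identity near $\p\Om$, the map $\mathcal M$ is analytic.

Let $u_t$ be the potential of $(D_{th},k+t\kappa)$, and let $\dot u\in H^1(\Om)$ be the derivative of $u_t\circ\Phi_{th}$ at $t=0$. Then $u_t$ is differentiable at $t=0$ in $L^2(\Om)$, with derivative $w=\dot u-h\cdot\nabla u$. The function $w$ is harmonic off $\p D$, has zero Neumann data, and is constant on $\Gamma_0$. So it is constant in $\Om\setminus\overline D$. Subtracting a constant multiple of $t$ from $u_t$, we may assume that $w=0$ there.

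If $h=0$, differentiate the weak form of \eqref{eq:pde} and test with $u$. This gives $-\kappa\int_D|\nabla u|^2=\langle g,w\rangle=0$, so $\kappa=0$.

Now let $B$ be a small disk centered on an open edge $e$, and let $R_t$ be the reflection in the line of the moved edge. For small $t$, the harmonic extension $u_t^+$ is defined in $B$. It equals $u_t$ outside $D_{th}$ and $(u_t-b_t\,u_t\circ R_t)/a_t$ inside, where $a_t,b_t$ correspond to $k+t\kappa$.

The functions $u_t^+$ are bounded in $L^2(B)$, so they are locally uniformly bounded. The quotients $(u_t^+-u^+)/t$ are bounded in $L^2$ outside the region between the two lines, and that region has area $O(t)$. These harmonic quotients are therefore bounded in $L^1_{\rm loc}(B)$. They tend to $w=0$ on the outer half of $B$, so they tend to zero locally uniformly in $B$.

We can thus differentiate the identity $u_t=a_tu_t^++b_t\,u_t^+\circ R_t$ at the points of $D\cap B$. The derivative of the rigid motions $R_eR_t$ at $t=0$ is $-2\ell_e$, and $\dot b=-\dot a$. Hence
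\[
w=\dot a\,(u^+-v_e)-2b\,\ell_e\cdot\nabla v_e .
\]
By \eqref{eq:edge}, $u^+-v_e=(u^--v_e)/a$. So \eqref{eq:lin} holds with $c=\dot a/(2ab)$ and $\psi=c\,u^--w/(2b)$.
\end{proof}

The function $\psi$ is the same for all edges. Comparing two adjacent edges leads to a strong restriction on the motion of a vertex.

\begin{lemma}\label{lem:vertex}
In the situation of Lemma \ref{lem:edge}, suppose that $h(0)\ne0$ at the vertex $0$, and put $m_j=h(0)\cdot\nu_j$. Then $c=s_{e_1}=s_{e_2}=0$ and $|m_1|=|m_2|\ne0$. Moreover, every $\la\in\Lambda$ satisfies
\begin{equation}\label{eq:phase}
\la>1,\qquad e^{i(2\la-1)\beta}=m_2/m_1\in\{1,-1\}.
\end{equation}
\end{lemma}

\begin{proof}
Write $s_j=s_{e_j}$, so that $\ell_{e_j}=m_j\nu_j+is_jz$. By \eqref{eq:lin}, the holomorphic functions $\ell_{e_j}V_j'+cV_j$, $j=1,2$, both have real part $\psi$ in the sector. Their difference is therefore constant. By \eqref{eq:V}, this is the corner identity
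\begin{equation}\label{eq:cornerid}
\sum_{\la\in\Lambda}B_\la\big(Q(\la)z^\la-\la P(\la)z^{\la-1}\big)=\text{const},
\end{equation}
where
\begin{align*}
P(\la)&=m_1e^{i(\la-1/2)\beta}-m_2e^{-i(\la-1/2)\beta},\\
Q(\la)&=(c+is_1\la)e^{i\la\beta}-(c+is_2\la)e^{-i\la\beta}.
\end{align*}

Let $\la\in\Lambda$ with $\la-1\notin\Lambda$. Since $\la\ne1$, \eqref{eq:cornerid} gives $P(\la)=0$. As $(m_1,m_2)\ne(0,0)$, we get $|m_1|=|m_2|\neq0$ and $e^{i(2\la-1)\beta}=m_2/m_1$. Thus $(2\la-1)\beta\in\pi\Z$. Since $\la\ne1/2$ and $|\beta|<\pi$, this forces $\la>1$.

We claim that $\la+1\notin\Lambda$. Otherwise \eqref{eq:spec} gives
\[
0=\sin^2((\la+1)\beta)-\sin^2(\la\beta)=\sin((2\la+1)\beta)\sin\beta .
\]
Then $(2\la+1)\beta\in\pi\Z$, and hence $2\beta\in\pi\Z$. So $|\beta|=\pi/2$ and $2\la-1$ is an even integer, which Lemma \ref{lem:exp} excludes.

It follows that no two elements of $\Lambda$ differ by $1$. Hence $P=Q=0$ on all of $\Lambda$, and \eqref{eq:phase} holds. The number $\zeta=e^{2i\la\beta}=(m_2/m_1)e^{i\beta}$ is not real and does not depend on $\la$. The equation $Q(\la)=0$ reads $(c+is_1\la)\zeta=c+is_2\la$. It holds for at least two values of $\la$, so $c\zeta=c$ and $s_1\zeta=s_2$. Therefore $c=s_1=s_2=0$.
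\end{proof}

\begin{proposition}\label{prop:inj}
For every $g\ne0$, the derivative of $\mathcal M$ at $(0,k)$ is injective.
\end{proposition}

\begin{proof}
Let $(h,\kappa)$ be in the kernel. By Lemma \ref{lem:edge}, it suffices to show that $h=0$. Suppose that some vertex moves, that is, $h\neq0$ there. By Lemma \ref{lem:vertex}, $h\cdot\nu$ is a nonzero constant on both adjacent edges, so the neighboring vertices move too. Thus Lemma \ref{lem:vertex} applies at every vertex. We have $c=0$, and $h\cdot\nu$ is a nonzero constant $m_e$ on each edge $e$.

\smallskip
\emph{Step 1: a holomorphic function with controlled boundary argument.}
Let $V_e'$ be the complex gradient of $v_e$. By \eqref{eq:lin}, $\re(m_e\nu V_e')=\psi$ near $e$. Since $D$ is simply connected, $m_e\nu V_e'$ extends holomorphically to $D$. At each vertex, \eqref{eq:V} and \eqref{eq:phase} give $m_1\nu_1V_1'=m_2\nu_2V_2'$. So all these extensions are one function $W$.

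Let $f=\p_1u^--i\p_2u^-$, which is holomorphic in $D$. On an edge write $\nu f=X+iY$, so that $X=\p_\nu u^-$ and $-Y$ is the tangential derivative of $u$. The transmission conditions give $\nu V_e'=-kX+iY$. Hence
\begin{equation}\label{eq:pos}
-\frac{\nu\,Wf}{m_e}=(kX-iY)(X+iY)=kX^2+Y^2+i(k-1)XY .
\end{equation}
Let $\phi\in(-\pi/2,\pi/2)$ be the argument of this expression. The functions $X$ and $Y$ are analytic on the open edge and are not both identically zero. Dividing out their common zeros shows that $\phi$ extends continuously to the open edge.

At a vertex, let $\la=\min\Lambda>1$. By Lemma \ref{lem:exp} and \eqref{eq:V},
\begin{equation}\label{eq:asy}
Wf=(A+o(1))\,z^{2\la-2},\qquad A\ne0 .
\end{equation}
So $\phi$ has limits $\phi_1,\phi_2\in[-\pi/2,\pi/2]$ along $e_1$ and $e_2$.

\smallskip
\emph{Step 2: the argument principle.}
Traverse $\p D$ counterclockwise, so that $e_1$ comes before $e_2$ at each vertex. Indent the contour into $D$ at the vertices and at the finitely many zeros of $Wf$ on the edges. Along an edge, $\arg(Wf)$ changes as $\phi$ does. As the indentations shrink, those at zeros contribute negative amounts, and the one at a vertex contributes $-(2\la-2)\alpha$. The total change is nonnegative. Therefore
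\begin{equation}\label{eq:sum}
\sum_{\text{vertices}}\Theta\ge0,\qquad\Theta:=\phi_1-\phi_2-(2\la-2)\alpha .
\end{equation}
Since $\nu_2/\nu_1=e^{i\beta}$, \eqref{eq:pos} and \eqref{eq:asy} show that $\Theta=q\pi-\beta$, where $q$ is an integer that is odd exactly when $m_2=-m_1$. The exterior angles $\beta$ add up to $2\pi$. So \eqref{eq:sum} yields a vertex with $q\ge1$, and there
\[
\alpha\le q\pi-\beta=\Theta\le\pi-(2\la-2)\alpha<\pi .
\]
It follows that $q=1$, and that $\vartheta:=(2\la-1)\alpha$ satisfies $\alpha<\vartheta\le\pi$.

\smallskip
\emph{Step 3: the contradiction.}
As $q$ is odd, \eqref{eq:phase} gives $(2\la-1)\beta=j\pi$ with $j$ odd. Hence
\[
\la\pi=\tfrac12(j+1)\pi+\tfrac12\vartheta,\qquad\la\beta=\tfrac12j\pi+\tfrac12\beta .
\]
Now \eqref{eq:spec} becomes $\sin(\vartheta/2)=\mu\sin(\alpha/2)$. This is impossible, since $0<\alpha<\vartheta\le\pi$ and $\mu<1$.
\end{proof}

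\section{Proof of Theorem \ref{thm:main}}

We first note that $\mathcal D$ is compact. The vertices of a member of $\mathcal D$ are $l$-separated, so their number is bounded. Every sequence therefore has a subsequence along which the number of vertices is constant, and the vertices and conductivities converge. The conditions of Definition \ref{def:class} pass to the limit, and they ensure that the limit is a simple polygon. By \eqref{eq:haus} and Lemma \ref{lem:edge}, the inclusions and their measurements converge along this subsequence.

\begin{proof}[Proof of {\rm(a)}]
If (a) fails, there are $I_j,I_j'\in\mathcal D$ with
\begin{equation}\label{eq:contra}
d(I_j,I_j')>j\,\eps(I_j,I_j')
\end{equation}
and $d(I_j,I_j')\to0$. Along a subsequence, both sequences converge as above, and they have the same limit $(D,k)$. No limiting angle equals $\pi$, so the limiting vertices are exactly the corners of $D$. After relabeling, $I_j=(D_{h^j},k_j)$ and $I_j'=(D_{h'^j},k_j')$, where $h^j,h'^j\to0$ and $k_j,k_j'\to k$.

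The map $\mathcal M$ is $C^1$ on a finite-dimensional space, and its derivative at $(0,k)$ is injective by Proposition \ref{prop:inj}. Hence, for large $j$,
\[
|h^j-h'^j|+|k_j-k_j'|\le C\,\eps(I_j,I_j').
\]
Together with \eqref{eq:haus}, this contradicts \eqref{eq:contra}.
\end{proof}

\begin{proof}[Proof of {\rm(b)} and {\rm(c)}]
If the estimate fails, we have sequences satisfying \eqref{eq:contra}. Since $d$ is bounded, along a subsequence they converge to inclusions $I,I'$ with $\eps(I,I')=0$. It is enough to show that $I=I'$, for then \eqref{eq:contra} contradicts (a). In case (b) this follows from Proposition \ref{prop:cont}.

In case (c) we have $I,I'\in\mathcal K$, and we use the classical argument for convex polygons, as in \cite{FI,LT}. Suppose that $D\ne D'$. Then some extreme point $z$ of the convex hull of $\overline D\cup\overline{D'}$ lies in only one of the two closures, say in $\overline D$. It is a vertex of $D$. By \eqref{eq:G}, $u=u'$ in an open sector at $z$ outside the convex hull. As $u'$ is harmonic near $z$, the set $\Lambda$ of this vertex consists of integers. Since $1\notin\Lambda$, the gradient of $u$ tends to zero at $z$. This contradicts admissibility.

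Hence $D=D'$. Then $u=u'$ outside $D$ by \eqref{eq:G}, and inside $D$ by uniqueness for the Dirichlet problem. Testing both equations with $u$ gives $(k-k')\int_D|\nabla u|^2=0$. So $k=k'$.
\end{proof}

\section{On uniqueness and nonuniqueness}

Proposition \ref{prop:cont} applies to all polyhedral conductivities in every dimension. These include the nested polygons of \cite[Section 6]{LT}, with no admissibility condition.

To state a stability estimate, fix a finite simplicial complex of dimension $n$. A \emph{configuration} $p$ is an embedding of this complex in $\Om$, affine on each simplex, together with a positive value for each $n$-simplex. The conductivity $\gamma_p$ takes these values on the simplices and equals $1$ elsewhere. Through their vertices and values, the configurations form an open subset $\mathcal P$ of a Euclidean space. Every polyhedral conductivity arises from some complex in this way.

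\begin{theorem}\label{thm:part}
Suppose that $S(g)$ is not contained in a countable union of affine subspaces of codimension two, or that $n=2$ and $g$ is not a Puiseux current. Then any two polyhedral conductivities with $\eps(\gamma,\gamma')=0$ coincide. Moreover, for every compact set $\mathcal K\subset\mathcal P$ there are $C,\theta>0$ such that
\[
\|\gamma_p-\gamma_{p'}\|_{L^2(\Om)}\le C\,\eps(\gamma_p,\gamma_{p'})^{\theta},\qquad p,p'\in\mathcal K .
\]
\end{theorem}

\begin{proof}
Uniqueness follows from Proposition \ref{prop:cont}. To pass to a H\"older estimate we follow the idea of C\^arstea \cite{Car} and use the \L ojasiewicz inequality \cite[Theorem 6.4]{BM}. It states that if $f_1,f_2$ are continuous subanalytic functions on a compact subanalytic set, and $f_2$ vanishes wherever $f_1$ does, then $|f_2|\le C|f_1|^\theta$ for some $C,\theta>0$.

Enlarge $\mathcal K$ to a finite union of closed cubes in $\mathcal P$. The function $f_1=\eps(\gamma_p,\gamma_{p'})^2$ is analytic on $\mathcal P\times\mathcal P$. This follows from the first paragraph of the proof of Lemma \ref{lem:edge}, with $\varphi_j$ affine on each simplex. The function $f_2=\|\gamma_p-\gamma_{p'}\|_{L^2}^2$ is a polynomial in the values and in the volumes of intersections of simplices. These volumes are continuous semialgebraic functions of the vertices. By uniqueness, $f_2$ vanishes wherever $f_1$ does, and the inequality applies on $\mathcal K\times\mathcal K$.
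\end{proof}

For partitions, and for $n\ge3$, we have not proved that one may take $\theta=1$. On the other hand, the hypothesis on the current becomes very mild in higher dimensions.

\begin{corollary}
Let $n\ge3$ and let $\p\Om$ be analytic. Then Theorem \ref{thm:part} applies to every current $g\ne0$ that vanishes on a nonempty open subset of $\p\Om$.
\end{corollary}

\begin{proof}
Let $A$ be an affine subspace of dimension $n-2\geq1$. If $A\cap\p\Om$ had positive measure in $A$, analytic continuation would give $A\subset\p\Om$. This is impossible because $A$ is unbounded.

Suppose that countably many such subspaces cover $S(g)$. Then the compact set $S(g)$ has zero $(n-2)$-dimensional Hausdorff measure, so $\p\Om\setminus S(g)$ is connected. The current is analytic on this set and vanishes on an open part of it. Hence $g$ is supported in $S(g)$. But a compact set of zero $(n-2)$-dimensional measure has zero $H^1$ capacity, so the functions vanishing near $S(g)$ are dense in $H^1(\Om)$. Therefore $g=0$, a contradiction.
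\end{proof}

We finally show that Theorem \ref{thm:main} does not hold globally for all nonzero currents, even for convex polygons and full boundary data. The example is a polygonal analogue of the familiar ambiguity between the radius and the conductivity of a concentric disk. Non-scattering fields for a square also occur for the Helmholtz equation \cite{CVX}.

\begin{theorem}\label{thm:counter}
Let $\Om$ be the disk of radius $3/2$ about the origin. Let $D=(-1,1)^2$, $D'=(-\frac14,\frac14)^2$ and $k'=2$. There are $k\in(1,2]$ and an analytic current $g\ne0$ for which $(D,k)$ and $(D',k')$ produce the same voltage on all of $\p\Om$.
\end{theorem}

\begin{proof}
Put $\gamma'=1+\chi_{D'}$. For $f\in H^{1/2}(\p D)/\R$, let $v$ be its harmonic extension to $D$, and let $v'$ be its extension with $\dv(\gamma'\nabla v')=0$. Define
\[
q(f)=\int_D|\nabla v|^2,\qquad q'(f)=\int_D\gamma'|\nabla v'|^2 .
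\]
By the Dirichlet principle, $0\le q'(f)-q(f)\le\int_{D'}|\nabla v|^2$. Since $D'\Subset D$, the form $q'-q$ is compact relative to $q$. It is also positive definite, because $q'(f)=q(f)$ forces $v'$ to be harmonic in $D$ and constant on $D'$. Hence $q'/q$ attains its maximum $k\in(1,2]$ at some nonconstant $f$. The Euler--Lagrange equation is
\[
\int_D\gamma'\nabla v'\cdot\nabla\varphi=k\int_D\nabla v\cdot\nabla\varphi\qquad\text{for all }\varphi\in H^1(D).
\]

Define
\[
U_N=\frac{kv-v'}{k-1},\qquad U_D=\frac{k(v'-v)}{k-1},
\]
so that $v'=U_N+U_D$ and $v=U_N+U_D/k$. Both functions are harmonic in $D\setminus\overline{D'}$. On $\p D$ they satisfy $\p_\nu U_N=0$ and $U_D=0$ in the weak sense. Extend $U_N$ by even reflection and $U_D$ by odd reflection across the lines $x_i\in1+2\Z$. The extensions are harmonic outside the translates of $\overline{D'}$ by $2\Z^2$. The nontrivial translates are at distance at least $7/4$ from the origin, so they miss $\overline\Om$.

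Let $\gamma=1+(k-1)\chi_D$, and define on $\Om$
\[
u'=U_N+U_D,\qquad u=U_N+U_D/\gamma .
\]
The function $u'$ equals $v'$ in $D$ and is harmonic off $\overline{D'}$. So $\dv(\gamma'\nabla u')=0$ in $\Om$. The function $u$ equals $v$ in $D$, and it lies in $H^1(\Om)$ because $U_D=0$ on $\p D$. Off $\overline{D'}$ its flux is $\gamma\nabla U_N+\nabla U_D$, which is divergence free because $\p_\nu U_N=0$ on $\p D$. So $\dv(\gamma\nabla u)=0$ in $\Om$.

Outside $D$ we have $u=u'$, and this function is harmonic across $\p\Om$. Hence $g=\p_\nu u$ is analytic, and it is nonzero because $v$ is not constant. Subtracting the same constant from $u$ and $u'$ gives the normalization in \eqref{eq:pde}.
\end{proof}

\end{document}
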